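\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\begin{center}
{\large\bf Reconstruction of $f(R,T)$ Gravity Models with Ordinary Matter,\\ No Ghost and No Fifth Force}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, accelerating $f(R,T)$ cosmologies are constructed in which the matter is made of ordinary fields and behaves exactly as in general relativity (GR). The Lagrangians are envelopes of families of linear models. For Dirac and gauge fields, we find all regular $f$ that keep the fermion masses constant in Planck units. For the complete classical Standard Model with the improved trace, the same problem has the general solution $f=F(R-T)+T$, in units $8\pi G=1$. In both cases the theory is exactly equivalent to GR with minimally coupled matter and one canonical scalar, which matter does not source. There is no ghost, no fifth force and no induced pressure. We give necessary and sufficient conditions for a strictly non-phantom expansion history to arise in this way. The two-component universe with $\omega_\mu=\omega_{\mu0}/(1+z)$, obtained by Pradhan, Goswami and Beesham with matter of negative pressure, is realised here with dust. We also give explicit Lagrangians, one of them a quadratic polynomial, to which published DESI DR2 constraints apply unchanged. Finally, an explicit example shows that the ghost found for couplings linear in $R$ is not a general feature of $f(R,T)$ gravity with Standard Model fields.
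\end{abstract}

{\bf Keywords}: $f(R,T)$ theory; FLRW metric; Reconstruction; Equivalence principle; Quintessence

Mathematics Subject Classification 2020: 83D05, 83F05, 83C15

\section{Introduction:}

Supernova observations showed that the expansion of the universe is accelerating \cite{SN}. A cosmological constant is the simplest explanation, but recent data have renewed interest in dark energy that evolves \cite{DESI}. One proposed source of such dark energy is $f(R,T)$ gravity \cite{Harko}, in which the Lagrangian depends on the Ricci scalar $R$ and on the trace $T$ of the energy momentum tensor.

Pradhan, Goswami and Beesham \cite{PGB} studied the linear model $f=R+\lambda T$. They divided the energy budget as $\Omega_m+\Omega_\mu=1$, gave the geometric part the Gong--Zhang law $\omega_\mu=\omega_{\mu0}/(1+z)$ \cite{GZ}, and fitted a transition from deceleration to acceleration to Hubble and supernova data. Their fitted matter has $\omega_m$ between $-0.65$ and $-0.57$, so it is already a form of dark energy. With dust, the linear model has a constant deceleration parameter \cite{VC}.

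Nonlinear models face further obstacles. A term $f_2(T)$ makes the growth of structure strongly scale dependent \cite{Alv}, and it can be absorbed in the matter Lagrangian \cite{FC,BA}. Attention has therefore moved to $f_{RT}\ne0$. For example, $R+\sigma RT$ gives acceleration through a negative effective pressure of the dust \cite{BBD}. Lacombe, Mukohyama and Seitz \cite{LMS} argued that genuine couplings of this kind to Standard Model fields contain ghosts at cosmologically relevant energies. They computed the ghost for $f=f_0(T)+Rf_1(T)$.

The closest positive results concern the decoupling of a gravitational scalar. Deruelle, Sasaki and Sendouda \cite{DSS} weakened the fifth force of $f(R)$ gravity by inserting a function of the scalar in the matter action. Minazzoli and Hees \cite{MH} found an intrinsic decoupling for pressureless matter. Minazzoli, Wavasseur and Chehab \cite{MWC} classified the $f(R,L_m)$ theories that decouple when $L_m$ equals the trace on shell. The only one that contains the corresponding GR solutions has no $\Lambda$CDM solution, and they leave its acceleration open. It is also known that fifth forces on Standard Model matter are tied to the explicit breaking of scale invariance \cite{scale}. We use this idea in Section 4.2.

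The new results of the present paper are the following.
\begin{itemize}
\item We classify the regular $f(R,T)$ theories that leave particle masses constant. Their decoupling is an identity between actions, and it leaves one function free to drive the acceleration (Theorems 2 and 3).
\item We determine exactly which strictly non-phantom histories these theories produce (Theorem 4). They include the two-component universe of \cite{PGB} with dust, and the exponential potentials fitted to DESI DR2.
\item We exhibit a ghost-free coupling to the Standard Model with $f_{RT}\neq0$ everywhere, using the same definition of $T$ as \cite{LMS} (Section 3.1).
\end{itemize}
To our knowledge, no earlier $f(R,T)$ model combines evolving dark energy, elementary matter fields, freedom from ghosts and the exact absence of a fifth force. All our results are classical, and no new statistical fit is made.

The paper is arranged as follows. Section 2 fixes the action and finds the particle masses for an arbitrary $f$. Section 3 introduces the envelopes, and Section 4 contains the classification. The reconstruction is carried out in Section 5. It is applied to the Gong--Zhang law in Section 6 and to observationally constrained models in Section 7. Section 8 gives the conclusions and the limitations.

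\section{$f(R,T)$ Action with Elementary Matter Fields:}

We use the signature $(-,+,+,+)$, units $8\pi G=1$, and the sign convention in which $R=6(\dot H+2H^2)$ for a flat FLRW metric. The action is \cite{Harko}
\begin{equation}\label{action}
S=\int\Big(\tfrac12 f(R,T)+L_m\Big)\sqrt{-g}\,d^4x .
\end{equation}
Here $T=-g^{\mu\nu}T_{\mu\nu}$, which is $\rho-3p$ for a fluid. We vary the tetrad and all matter fields, including those inside $T$. No on-shell fluid Lagrangian is substituted in the action, since that gives inconsistent equations \cite{BA}.

The trace measures the response of the matter action to a local rescaling $g\to\Omega^2g$. If $L_m=\sum_dL_d$, where $\sqrt{-g}L_d$ is multiplied by $\Omega^d$, then
\begin{equation}\label{trace}
T=-\sum_d d\,L_d .
\end{equation}
Off shell, $T$ depends on which matter variables are held fixed. We treat the two natural choices.

\medskip
\noindent{\bf Case I (Hilbert trace).} The fields themselves are held fixed, as in \cite{Harko,LMS}. For any gauge group and any set of Dirac fields, not all massless,
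\begin{equation}\label{caseI}
L_0=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu},\quad
L_3=\tfrac i2\sum_j\big(\bar\psi_j\gamma^\mu D_\mu\psi_j-D_\mu\bar\psi_j\gamma^\mu\psi_j\big),\quad
L_4=-\sum_jm_j\bar\psi_j\psi_j .
\end{equation}
For real functions $\Omega>0$ and $b$, the change $g\to\Omega^2g$, $\psi\to b\psi$ gives
\begin{equation}\label{scaling}
\sqrt{-g}\,L_3\to\Omega^3b^2\sqrt{-g}\,L_3 .
\end{equation}
Indeed, the derivatives of $b$ cancel between the two terms of $L_3$. The derivatives of $\Omega$ enter through $\{\gamma^\mu,\gamma_{\mu\nu}\}=0$. A Higgs doublet $\Phi$ is included in Case I only where stated. It adds $L_2=-|D\Phi|^2$, and its potential and Yukawa terms belong to $L_4$.

\medskip
\noindent{\bf Case II (improved trace).} The matter is the complete classical Standard Model, with the improvement term $-R|\Phi|^2/6$ \cite{CCJ}. The Higgs potential is $\lambda_H|\Phi|^4-m_0^2|\Phi|^2+V_0$, with $V_0=m_0^4/4\lambda_H$. The fields scale with their canonical weights, $\Phi\to\Omega^{-1}\Phi$ and $\psi\to\Omega^{-3/2}\psi$. All terms but two then form a Weyl invariant part $L_0$, and
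\begin{equation}\label{caseII}
L_2=m_0^2|\Phi|^2,\qquad L_4=-V_0,\qquad T=4V_0-2m_0^2|\Phi|^2 .
\end{equation}
This is the usual on-shell trace of the improved energy momentum tensor. It vanishes in the electroweak vacuum.

\medskip
Let $f$ be arbitrary with $f_R>0$, and put $\alpha=-f_T/2$ and $\hat g=f_R\,g$. Hats denote quantities built from $\hat g$ and, in Case II, from the correspondingly scaled fields. By (\ref{trace}), a variation of the matter fields changes $S$ by $\int\sqrt{-g}\sum_d(1+d\alpha)\,\delta L_d$. The matter equations are therefore those of the Lagrangian $\sum_dZ_d\hat L_d$ in the metric $\hat g$, with
\begin{equation}\label{Z}
Z_d=(1+d\alpha)\,f_R^{-d/2}
\end{equation}
regarded as given functions.

In Case I we assume $f_T<1/2$, so that these factors are positive. By (\ref{scaling}), $\Psi_j=Z_3^{1/2}\psi_j$ obeys the Dirac equation in $\hat g$ with unchanged gauge couplings and with mass $\Gamma_{\rm I}m_j$. In Case II the only change in the matter equations is $m_0^2\to\Gamma_{\rm II}m_0^2$. The two factors are
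\begin{equation}\label{Gamma}
\Gamma_{\rm I}=\frac{Z_4}{Z_3}=\frac{2-4f_T}{(2-3f_T)\sqrt{f_R}},\qquad
\Gamma_{\rm II}=Z_2=\frac{1-f_T}{f_R}.
\end{equation}
If $\Gamma$ varies, the masses in Planck units depend on the local curvature and density, and their gradients act as extra forces. We call $f$ \emph{mass preserving} if $\Gamma$ is a positive constant. Replacing $f(R,T)$ by $f(cR,T)$ rescales this constant, so we normalise it to $\Gamma=1$.

\section{Envelopes of Linear Models and Their Einstein Frame:}

Let $A(\phi)$ and $W(\phi)$ be smooth on an open interval $I\subset(0,\infty)$. For each $\phi$, the function $\phi R-2A(\phi)T-W(\phi)$ is a linear model of the type used in \cite{PGB}, plus a constant. The envelope of this family is
\begin{equation}\label{env}
f(R,T)=\phi R-2A(\phi)T-W(\phi),\qquad R=W'(\phi)+2A'(\phi)T .
\end{equation}
We use it on a domain $\mathcal D$ where the second equation has exactly one solution $\phi\in I$, and where $W''+2A''T\ne0$ at that solution. Differentiation gives
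\begin{equation}\label{derivs}
f_R=\phi,\qquad f_T=-2A,\qquad f_{RR}=\frac1{W''+2A''T},\qquad f_{RT}=-2A'f_{RR}.
\end{equation}
The Hessian determinant of $f$ vanishes, so these models lie outside the usual two-scalar representation \cite{GRL}.

Now treat $\phi$ as an independent field in
\begin{equation}\label{S1}
S_1=\int\Big(\tfrac12\phi R-\tfrac12W(\phi)+\sum_d\big(1+dA(\phi)\big)L_d\Big)\sqrt{-g}\,d^4x .
\end{equation}
By (\ref{trace}), the equation for $\phi$ is the second equation in (\ref{env}). When it holds, $S_1=S$. The variations of $S_1$ and $S$ with respect to the other fields also agree, because $S_1$ is stationary in $\phi$. The two actions thus have the same solutions in $\mathcal D$.

Next make the standard change of variables \cite{Maeda}
\[
\hat g=\phi g,\qquad \chi=\sqrt{3/2}\,\ln\phi .
\]
Up to a divergence, $\sqrt{-g}\,\phi R=\sqrt{-\hat g}\,\big(\hat R-(\hat\nabla\chi)^2\big)$. Also $\sqrt{-g}L_d=\phi^{-d/2}\sqrt{-\hat g}\hat L_d$. This change is invertible and contains no derivatives, so we have proved the following.

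\begin{theorem}
In either case, the solutions of the theory (\ref{action}), (\ref{env}) correspond one to one to those solutions of
\begin{equation}\label{EF}
\hat S=\int\Big(\tfrac12\hat R-\tfrac12(\hat\nabla\chi)^2-\frac{W}{2\phi^2}+\sum_dZ_d\hat L_d\Big)\sqrt{-\hat g}\,d^4x,\qquad Z_d=\frac{1+dA(\phi)}{\phi^{d/2}},
\end{equation}
for which $(R,T)\in\mathcal D$.
\end{theorem}

\subsection{Absence of ghosts with Standard Model fields:}

Take Case I with the Higgs field, and suppose that $1+4A>0$. Then $Z_2$, $Z_3$ and $Z_4$ are positive, and $Z_3$ can be absorbed in the fermions by (\ref{scaling}). What remains is Einstein gravity with standard gauge and fermion kinetic terms, and scalars with the positive definite field metric $d\chi^2+2Z_2|d\Phi|^2$. There are no higher derivatives and no kinetic terms of the wrong sign, on any background. An explicit example is
\begin{equation}\label{example}
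f=R-2\Lambda+\tfrac12M^2\ln\cosh\frac{R-T}{M^2}.
\end{equation}
It is the envelope with $A=(\phi-1)/2$ and $I=(1/2,3/2)$, so $1+4A=2\phi-1>0$. It is defined on the whole $(R,T)$ plane and has $f_{RT}\neq0$ everywhere. The scale $M$ may be as low as $H_0$.

Thus the ghost argument of \cite{LMS} does not extend to all $f(R,T)$. In the case computed there, $f_{RR}=0$ and $f_R=f_1(T)$ is tied to derivatives of the matter fields. The term $(\hat\nabla\chi)^2$ then contains higher derivatives. Here $f_R$ is an independent field.

\section{Classification of the Models without a Fifth Force:}

We call $f$ \emph{regular} if it is smooth with $f_R>0$ and $f_{RR}>0$ on the following domain. In Case I the domain is the half plane $T\ge0$, which covers all densities from vacuum upwards, and we keep the condition $f_T<1/2$. In Case II it is the whole plane.

\subsection{Dirac and gauge fields:}

Write $\phi=f_R=r^2$ with $r>0$. The condition $\Gamma_{\rm I}=1$ is $1+4\alpha=r(1+3\alpha)$. Since $\alpha>-1/4$, it forces $r<4/3$ and is equivalent to
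\begin{equation}\label{PDE}
f_T=-2A(f_R),\qquad A(\phi)=\frac{r-1}{4-3r}.
\end{equation}
For this function,
\begin{equation}\label{Aders}
A'(\phi)=\frac1{2r(4-3r)^2},\qquad A''(\phi)=\frac{9r-4}{4r^3(4-3r)^3}.
\end{equation}
Differentiating (\ref{PDE}) with respect to $R$ gives
\begin{equation}\label{Burgers}
\partial_T\phi+2A'(\phi)\,\partial_R\phi=0 .
\end{equation}
If $f_{RR}\equiv0$, then $\phi$ is constant and $f$ is linear. This is GR with a cosmological constant and rescaled matter fields, in agreement with \cite{FC}.

Suppose instead that $f$ is regular. By (\ref{Burgers}), $\phi$ is constant along the curves $dR/dT=2A'(\phi)$. These curves are therefore straight lines, and they extend over all $T\geq0$. Every point lies on such a line, starting from a point $(R_0,0)$.

Let $W$ be the Legendre transform of $f(\cdot,0)$, defined on $I=f_R(\mathbb R,0)$. Then $R_0=W'(\phi)$, $W''>0$ and $W'(I)=\mathbb R$. Along the line,
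\[
R=W'+2A'T,\qquad \frac{df}{dT}=2A'\phi-2A .
\]
Integration from $T=0$ gives (\ref{env}). For fixed $T$, the map $\phi\mapsto W'+2A'T$ is the inverse of $R\mapsto f_R$. Hence $W''+2A''T>0$ for every $T\ge0$, which requires $A''\ge0$ on $I$. By (\ref{Aders}), the open interval $I$ lies in $(16/81,16/9)$, that is, $4/9<r<4/3$.

Conversely, take such an interval $I$ and a smooth $W$ with $W''>0$ and $W'(I)=\mathbb R$. For $T\geq0$, the function $W'+2A'T$ has a positive derivative on $I$. It maps $I$ onto $\mathbb R$, because $A'$ is positive and increasing. So (\ref{env}) defines a smooth $f$ on the half plane. It satisfies (\ref{PDE}) and is regular by (\ref{derivs}), since $1+4A=r/(4-3r)>0$.

For these models $Z_3=Z_4=1/[r^3(4-3r)]$. The rescaling $\Psi=Z_3^{1/2}\psi$ then removes $\chi$ from the matter part of (\ref{EF}) altogether.

It remains to express the domain in the new variables. Let $\hat T=\sum_jm_j\bar\Psi_j\Psi_j$ be the on-shell trace of the minimally coupled matter. The Dirac equation gives $\hat L_3[\Psi]=\hat T$. Hence $L_3=r\hat T/Z_3$ and $L_4=-\hat T/Z_3$, and
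\begin{equation}\label{That}
T=r^3(4-3r)^2\,\hat T .
\end{equation}

\begin{theorem}
In Case I, the regular mass preserving Lagrangians are exactly the envelopes (\ref{env}) with $A$ given by (\ref{PDE}), $I\subset(16/81,16/9)$, $W''>0$ and $W'(I)=\mathbb R$. Their solutions correspond one to one to the solutions of
\begin{equation}\label{GRQ}
\hat S=\int\Big(\tfrac12\hat R-\tfrac12(\hat\nabla\chi)^2-V(\chi)+\hat L_m\Big)\sqrt{-\hat g}\,d^4x
\end{equation}
with $\phi\in I$ and $\hat T\geq0$. Here $V=W/2\phi^2$, and $\hat L_m$ is the original matter Lagrangian, written for $\hat g$ and $\Psi$.
\end{theorem}

Some restriction on $T$ is unavoidable here. On the whole plane, $W''+2A''T>0$ would force $A''\equiv0$, contrary to (\ref{Aders}).

If the Higgs field is added to these models, the fermion masses and gauge couplings stay constant. The squared $W$ and $Z$ masses, however, are proportional to
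\[
Z_2=\frac{2-r}{r^2(4-3r)}=1+5(r-1)^2+\dots
\]
So the Hilbert trace decouples the electroweak sector only to first order at $r=1$. The improved trace removes both limitations.

\subsection{The complete Standard Model:}

The condition $\Gamma_{\rm II}=1$ is the linear equation $f_R+f_T=1$. Its general solution is $f=F(R-T)+T$, which is regular when $F'>0$ and $F''>0$. This is the envelope with $A=(\phi-1)/2$ and with $W$ the Legendre transform of $F$. Thus
\[
Z_0=Z_2=1,\qquad Z_4=\frac{2\phi-1}{\phi^2}=1-\frac{(\phi-1)^2}{\phi^2}.
\]
The factor $Z_4$ multiplies only the constant $V_0$, so $Z_4-1$ can be moved into the potential of $\chi$. Theorem 1 now gives the following.

\begin{theorem}
In Case II, the regular mass preserving Lagrangians are exactly
\begin{equation}\label{F}
f(R,T)=F(R-T)+T,\qquad F'>0,\quad F''>0 .
\end{equation}
Their solutions correspond one to one to the solutions of (\ref{GRQ}) with $\phi\in I=F'(\mathbb R)$. Here $\hat L_m$ is the unmodified Standard Model Lagrangian of Case II, and $V$ is related to the Legendre transform $W$ of $F$ by
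\begin{equation}\label{WII}
W=2\phi^2V+2V_0(\phi-1)^2 .
\end{equation}
\end{theorem}

\subsection{Physical properties:}

The action (\ref{GRQ}) has the following consequences in both cases.
\begin{itemize}
\item Matter couples only to $\hat g$. This is the metric measured by clocks and light rays, and all cosmological quantities below refer to it.
\item The scalar obeys $\hat\Box\chi=V_\chi$, with no matter source. There is no fifth force, and no screening is needed. Local gravity differs from GR only through the energy momentum tensor of $\chi$.
\item The scalar is canonical, and scalar and tensor waves travel at the speed of light.
\item The matter energy momentum tensor is conserved, and dust acquires no pressure or sound speed. For example, a homogeneous neutral Dirac field of positive frequency is exact dust in a flat FLRW universe \cite{AG}.
\item If $V$ is constant near some $\chi_*$, every solution of GR with that cosmological constant is a solution with $\chi=\chi_*$. In Case I this holds provided $\hat T\ge0$.
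\end{itemize}

\section{Reconstruction from the Hubble and Deceleration Parameters:}

Let $N=\ln a=-\ln(1+z)$, and let a smooth $H(N)>0$ be given for $0\le z\le z_1$. Put $\epsilon=-\dot H/H^2=1+q$. The minimally coupled matter is described, as in GR, by dust $\rho_m\propto a^{-3}$ and radiation $\rho_r\propto a^{-4}$. It has $\hat T=\rho_m\ge0$. The flat Friedmann equations of (\ref{GRQ}) are equivalent to the familiar relations \cite{EM}
\begin{equation}\label{KV}
\dot\chi^2=K\equiv2\epsilon H^2-\rho_m-\tfrac43\rho_r,\qquad
V=(3-\epsilon)H^2-\tfrac12\rho_m-\tfrac13\rho_r .
\end{equation}
The geometric component has $\rho_\mu=K/2+V$ and $p_\mu=K/2-V$, so that $\Omega_m+\Omega_r+\Omega_\mu=1$.

A history with $K<0$ somewhere cannot occur. We consider strictly non-phantom histories, $K>0$, and define
\[
u=\frac{\sqrt K}{H},\qquad \nu=\frac{d\ln K}{dN}.
\]
Then $d\chi/dN=-\sigma u$ for a fixed sign $\sigma=\pm1$. The history determines $\chi(N)$ up to $\sigma$ and an additive constant. It then determines $V(\chi)$ on the range traversed.

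The scalar equation follows from (\ref{KV}) and conservation of the matter. With $\ddot\chi=\nu H\dot\chi/2$, that equation and its time derivative give
\begin{equation}\label{Vders}
V_\chi=\sigma\Big(3+\frac\nu2\Big)H^2u,\qquad
V_{\chi\chi}=H^2\Big[\Big(3+\frac\nu2\Big)\Big(\epsilon-\frac\nu2\Big)-\frac{\nu_N}2\Big].
\end{equation}
Since $\phi\,d/d\phi=\sqrt{3/2}\,d/d\chi$, we have
\begin{equation}\label{conv}
\frac{d^2(\phi^2V)}{d\phi^2}=2V+\tfrac32\big(\sqrt6\,V_\chi+V_{\chi\chi}\big).
\end{equation}
Along the history, this equals the purely kinematic quantity
\begin{equation}\label{C}
C_\sigma=2V+\tfrac32H^2\Big[\Big(3+\frac\nu2\Big)\Big(\epsilon-\frac\nu2+\sqrt6\,\sigma u\Big)-\frac{\nu_N}2\Big].
\end{equation}
Thus $W''=2C_\sigma$ in Case I, and $W''=2C_\sigma+4V_0$ in Case II. Regularity requires $W''>0$. In Case I, it also requires $\chi=\sqrt6\ln r$ to stay in an open interval of length $\sqrt6\ln3$.

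These conditions are also sufficient. Choose the additive constant so that the compact range of $\phi$ lies inside a bounded open interval $I\subset(0,\infty)$, with $I=(16/81,16/9)$ in Case I. Extend $W''$ to a smooth positive function on $I$ that is not integrable at either end. Integrate twice, matching $W$ on the given range. Then $W'(I)=\mathbb R$, and Theorem 2 or 3 supplies $f$.

\begin{theorem}
A history with $K>0$ on $0\le z\le z_1$ is produced by a regular mass preserving $f(R,T)$ if and only if, for one fixed sign $\sigma$ and throughout the interval,
\begin{align}
&C_\sigma>0\quad\text{and}\quad\int_0^{z_1}\frac{u\,dz}{1+z}<\sqrt6\,\ln3 &&\text{in Case I},\label{condI}\\
&C_\sigma>-2V_0 &&\text{in Case II}.\label{condII}
\end{align}
The Lagrangian is (\ref{env}), with $V$ given by (\ref{KV}).
\end{theorem}

We note two consequences.
\begin{itemize}
\item With the measured Higgs mass and vacuum expectation value, $V_0=m_H^2v^2/8\simeq1.2\times10^8\,{\rm GeV}^4$. In our units this is $2V_0\simeq2\times10^{55}H_0^2$. Condition (\ref{condII}) therefore admits every strictly non-phantom late time history that varies on cosmological time scales.
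\item The limiting case $K\equiv0$ is $\Lambda$CDM. It is realised by a constant $V>0$, for which (\ref{conv}) is positive.
\end{itemize}

\section{Gong--Zhang Equation of State with Pressureless Matter:}

We first recall what this law gives in the linear model. Write $\omega=\omega_{\mu0}/(1+z)$ and $B=8\mu+3$, where $\mu$ is the coupling constant of \cite{PGB}. Their expression for $q$ gives the total equation of state $w=(B\omega+1)/(B+\omega)$. The squared adiabatic sound speed of their single fluid is then
\[
c_s^2=w-\frac{w_N}{3(1+w)}=\frac{B\omega+1}{B+\omega}-\frac{(B-1)\,\omega}{3(1+\omega)(B+\omega)} .
\]
Their Hubble fit has $\mu=0.62$ and $\omega_{\mu0}=-0.76$. At $z=0.9$ it gives $c_s^2\simeq-0.08$. Short adiabatic perturbations are thus unstable within the range of the data.

Now impose the same law on the geometric component of our models, with dust and no radiation. Separate conservation of the two components gives
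\begin{equation}\label{HGZ}
H^2=H_0^2(1+z)^3\Big[\Omega_{m0}+\Omega_{\mu0}\exp\Big(\frac{3\omega_{\mu0}z}{1+z}\Big)\Big],\qquad
q=\tfrac12\big(1+3\omega\,\Omega_\mu\big).
\end{equation}
Here $K=(1+\omega)\rho_\mu$, $V=(1-\omega)\rho_\mu/2$, and
\[
\nu=\frac{\omega}{1+\omega}-3(1+\omega),\qquad
3+\frac\nu2=\frac{3(1-\omega^2)+\omega}{2(1+\omega)},\qquad
-\frac{\nu_N}2=\frac{|\omega|}2\Big[\frac1{(1+\omega)^2}-3\Big].
\]
For $-0.84\le\omega<0$, the quantities $K$, $V$, $\epsilon$, $-\nu$ and $3+\nu/2$ are all positive. We check that the bracket in (\ref{C}) is positive for $\sigma=1$.
\begin{itemize}
\item If $\omega\le-1/2$, then $-\nu_N/2>0$, and every term is positive.
\item If $\omega>-1/2$, then $3+\nu/2\ge3/2$, $-\nu/2\ge3/4$ and $-\nu_N/2\ge-1/2$. The bracket is at least $9/8-1/2$.
\end{itemize}
Hence $C_+>0$. Also $u^2=3(1+\omega)\Omega_\mu<3$, so the integral in (\ref{condI}) is less than $\sqrt3\ln(1+z_1)$. This is at most $\sqrt6\ln3$ when $1+z_1\le3^{\sqrt2}\simeq4.73$.

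\begin{corollary}
For all $0<\Omega_{m0}<1$ and $-0.84\le\omega_{\mu0}<0$, the history (\ref{HGZ}) is produced by a regular mass preserving $f(R,T)$ with $\omega_m=0$. This holds on $0\le z\le3.7$ in Case I, and up to any finite red shift in Case II.
\end{corollary}

These ranges contain all the values of $\Omega_{m0}$ and $\omega_{\mu0}$ reported in \cite{PGB}, and their data range $z\le2.36$. By (\ref{HGZ}), the universe passes from deceleration at $z=3.7$ to acceleration today for all those values. The function $H(z)$ differs from theirs, because their matter has negative pressure. Their $\chi^2$ values therefore do not carry over.

\section{Observationally Constrained Models:}

We now construct models that also cover the radiation era. Let $V>0$ satisfy $0\le V_\chi/V\le\lambda$, where $0<\lambda<\sqrt3$ now denotes a bound on the slope. Release the field from rest at an arbitrarily early time.

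Put $u=-d\chi/dN$ and $\Omega=\Omega_\mu$. Define $\gamma\in[3/2,2]$ by $\gamma(1-\Omega)=\frac32\Omega_m+2\Omega_r$. The field equations are
\begin{equation}\label{dyn}
\epsilon=\tfrac12u^2+\gamma(1-\Omega),\qquad
u_N=-(3-\epsilon)u+\frac{V_\chi}{H^2},\qquad
\Omega_N=(1-\Omega)(2\gamma\Omega-u^2),
\end{equation}
with $V/H^2=3\Omega-u^2/2$. The second equation keeps $u\ge0$. For $y=\lambda\Omega-u$ these equations give
\[
y_N\ge-(3-\epsilon)y+\lambda(1-\Omega)\big(\gamma\Omega-\tfrac12u^2\big).
\]
Initially $y>0$. At a first zero of $y$ we would have $u^2/2=\lambda^2\Omega^2/2<\gamma\Omega$, and hence $y_N>0$, which is impossible. So $u\le\lambda\Omega$ at all times, and $\Omega_N\ge(3-\lambda^2)\Omega(1-\Omega)$. Integrating up to the present, we obtain
\begin{equation}\label{range}
\int u\,dN\le\frac{\lambda}{3-\lambda^2}\ln\frac1{1-\Omega_{\mu0}} .
\end{equation}
For $\lambda\le1$ and $\Omega_{\mu0}\le3/4$, this is at most $\ln2<\sqrt6\ln3$. If also $V_{\chi\chi}\ge0$, then (\ref{conv}) is positive. The extension of $W$ used in Section 5 now gives the following.

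\begin{corollary}
Let $V>0$, $0\le V_\chi\le V$ and $V_{\chi\chi}\ge0$. Every solution released from rest with $\Omega_{\mu0}\le3/4$ is produced, from the time of release to the present, by a regular mass preserving $f(R,T)$. This holds in both cases.
\end{corollary}

Take $V=V_1e^{\lambda\chi}$ and put $n=\sqrt{3/2}\,\lambda$. In Case I, $W=2V_1\phi^{2+n}$. On the range of $r$ traversed, (\ref{env}) becomes
\begin{equation}\label{explicitI}
f=2(1+n)V_1r^{4+2n}+\frac{6r^2-13r+8}{(4-3r)^2}\,T,\qquad
R=2(2+n)V_1r^{2+2n}+\frac{T}{r(4-3r)^2}.
\end{equation}

In Case II, the potential $V=\Lambda/\phi$ is an exponential with slope of magnitude $\sqrt{2/3}$. Equation (\ref{WII}) gives $W=2\Lambda\phi+2V_0(\phi-1)^2$. Its Legendre transform yields the polynomial
\begin{equation}\label{explicitII}
f(R,T)=R-2\Lambda+\frac{(R-T-2\Lambda)^2}{8V_0},
\end{equation}
valid wherever $f_R>0$. The constant $V_0$ is fixed by the Higgs sector, so $\Lambda$ is the only free constant in this Lagrangian.

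Akrami, Alestas and Nesseris \cite{AAN} fitted flat exponential quintessence to DESI DR2 baryon acoustic oscillations, Planck distance priors and DESY5 supernovae. Its field equations are those of (\ref{GRQ}), so their constraints apply unchanged to (\ref{explicitI}). They are quoted in Table 1.

\begin{table}[h]
\caption{Constraints from \cite{AAN}, with $H_0$ in km\,s$^{-1}$\,Mpc$^{-1}$.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Model & $H_0$ & $\Omega_{m0}$ & $\lambda$ & $\chi^2_{\min}$\\
\hline
$\Lambda$CDM & $67.96\pm0.23$ & $0.305\pm0.003$ & --- & 1680.70\\
\hline
Exponential potential & $66.81\pm0.56$ & $0.315\pm0.005$ & $0.698^{+0.173}_{-0.202}$ & 1673.98\\
\hline
\end{tabular}
\end{center}
\end{table}

The following points can be read off.
\begin{itemize}
\item At the central values, (\ref{range}) bounds the field range by $0.33$. The range allowed in Case I is $2.69$.
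\item By (\ref{dyn}), $q>0$ while $\Omega_\mu<1/3$. Using $u\le\lambda\Omega$, the central values give $q_0<-0.41$. The model therefore has the required transition.
\item The slope $\sqrt{2/3}\simeq0.816$ of the polynomial model (\ref{explicitII}) lies inside the $68\%$ interval.
\item The preference over $\Lambda$CDM is weaker with other supernova samples \cite{DMS}. Our construction does not depend on it.
\end{itemize}

\subsection{Apparent phantom crossing:}

The bound $K\ge0$ can be evaded without coupling $\chi$ to visible matter. In Case II, let the dark matter be a gauge singlet Dirac field with a bare mass. Its mass term has weight $d=1$. Theorem 1 applied to (\ref{F}) leaves the Standard Model decoupled, and multiplies the dark matter mass by
\[
Z_1=\frac{1+\phi}{2\sqrt\phi}=\cosh\frac{\chi}{\sqrt6}.
\]
An observer who extrapolates the present dark matter density $\rho_{d0}$ as $a^{-3}$ infers
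\[
\rho_\mu+p_\mu=\dot\chi^2-\frac{\rho_{d0}}{a^3}\Big(1-\frac{\cosh(\chi/\sqrt6)}{\cosh(\chi_0/\sqrt6)}\Big).
\]
This is positive today if the field is moving. It is negative at an earlier time when $\dot\chi=0$ and $|\chi|<|\chi_0|$. The mechanism is that of Das, Corasaniti and Khoury \cite{DCK}. Here the coupling function is fixed by the universal trace coupling. We have not compared this extension with data.

\section{Conclusion:}

Our results and their limits are as follows.
\begin{itemize}
\item Envelopes of linear $f(R,T)$ models can couple curvature to Standard Model fields without a ghost.
\item Regular theories with constant particle masses have been classified for two definitions of the trace. Each is exactly GR with minimally coupled matter and quintessence. They therefore cannot be distinguished from quintessence by observation, unless a sector such as that of Section 7.1 is added.
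\item Conditions (\ref{condI}) and (\ref{condII}) decide which strictly non-phantom histories occur. The law $\omega_\mu=\omega_{\mu0}/(1+z)$ is realised with dust, and the models (\ref{explicitI}) and (\ref{explicitII}) are consistent with the constraints of \cite{AAN}.
\item With the Hilbert trace, exact decoupling holds for Dirac and gauge fields with $\hat T\ge0$. For the complete Standard Model it holds with the improved trace.
\item The equivalences are classical. They extend to quantum effects such as the nucleon mass only if the matter is quantised in the hatted variables. Radiative stability is not addressed.
\item The cosmological constant problem is not solved. In (\ref{explicitII}), the coefficient $1/8V_0$ must be tuned to a relative accuracy of order $\Lambda/V_0$.
\end{itemize}

\end{document}
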